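\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,a4wide,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ps}[1]{#1\llbracket x\rrbracket}
\newcommand{\pos}[1]{\langle #1\rangle}
\newcommand{\Lb}{\overline{L}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[A Christol theorem for unimodular numerations]{A Christol theorem for Zeckendorf and other unimodular numerations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{weighted automata; regular sequences; Mahler equations; Zeckendorf numeration; Pisot numerations; Parry numerations}
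\subjclass[2020]{11B85, 68Q45}

\begin{abstract}
Carton and Yassawi proved that the solutions of an isolating Mahler equation for the Zeckendorf numeration Z are Z-regular. We turn this into an equivalence: over any commutative ring, a series is Z-regular if and only if it solves a Z-Mahler equation whose first coefficient is a power of $x$. The implication from equations to automata holds for every Pisot numeration and every Parry numeration, and its converse holds exactly for the unimodular ones. For an equation of exponent $d$ and height $h$, our weighted automaton has $O(d+h)$ states. This improves the bound $O(dh^2)$ known for Z, and it is optimal. We also show that, over any field, monomials are the only first coefficients which force Z-regularity.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Christol's theorem \cite{Christol} identifies the power series over $\FF_q$ whose coefficients are computed by a finite automaton in base $q$: they are the algebraic ones. For an arbitrary base $k$ and a commutative ring $R$, automatic sequences give way to the \emph{$k$-regular} sequences of Allouche and Shallit \cite{AS}, which are computed by weighted automata, and algebraic equations give way to \emph{Mahler equations}
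\begin{equation}\label{eq:mahler}
  A_0(x)\,y=\sum_{i=1}^d A_i(x)\,\Phi^i(y),\qquad A_i\in R[x],
\end{equation}
where $\Phi(f)(x)=f(x^k)$. We call $d\ge1$ the \emph{exponent}, $h=\max_i\deg A_i$ the \emph{height}, and $A_0$ the \emph{first coefficient} of the equation. It is \emph{isolating} if $A_0=1$. Becker \cite{Becker} and Dumas \cite{Dumas} showed that solutions of isolating equations are $k$-regular, and that $k$-regular series solve Mahler equations. Neither implication can be reversed. Over $\mathbb C$ the gap was closed by Bell, Chyzak, Coons and Dumas \cite[Proposition~2]{BCCD}: a series is $k$-regular if and only if it solves an equation in which each root of $A_0$ is zero or a root of unity whose order is not coprime to $k$.

Carton and Yassawi \cite{CY} carried Mahler equations over to other numerations $U$. They replace multiplication by $k$ with the map $\phi$ that appends a zero to the expansion of an integer, and they set $\Phi(\sum f_nx^n)=\sum f_nx^{\phi(n)}$. With this operator, \eqref{eq:mahler} is a \emph{$U$-Mahler equation}. Their main theorem concerns the Zeckendorf numeration $Z=1,2,3,5,\dots$. It says that a solution of an isolating Z-Mahler equation of height $h\ge 1$ is generated by a weighted automaton with at most $45d(3h+1)h$ states. They also prove that a Z-regular series solves some Z-Mahler equation, with no control on $A_0$, and that some Z-Mahler equations have non-regular solutions. They indicate that their theorem should extend to Pisot numerations. They leave open whether their bound is tight, and whether Z-regular series can be characterised by their equations.

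We give such a characterisation, and it is simpler than the one in base $k$. Say that \eqref{eq:mahler} is \emph{weakly isolating} if $A_0=x^N$ for some $N\ge0$. Throughout, rings have an identity $1\neq0$.

\begin{theorem}\label{thm:Z}
Let $R$ be a commutative ring. A series $f\in\ps R$ is Z-regular if and only if it is a solution of a weakly isolating Z-Mahler equation.
\end{theorem}

The factor $x^N$ cannot be dropped, even when $f(0)=1$; see Example~\ref{ex:not-isolating}. We prove both directions of Theorem~\ref{thm:Z} in a wider setting. The first holds for Pisot numerations with arbitrary increasing initial conditions. It also holds for Parry numerations, where addition need not be realised by an automaton (see \cite[Section~4]{MPR}). Definitions are in Section~\ref{sec:notation}.

\begin{theorem}\label{thm:direct}
Let $U$ be a Pisot or Parry numeration. There is a constant $C$, depending only on $U$, such that over any commutative ring $R$, each solution of a weakly isolating $U$-Mahler equation of exponent $d$ and height $h$ is generated by a weighted automaton with at most $C(d+h)$ states. If $R$ is finite, it is generated by a deterministic automaton with at most $|R|^{C(d+h)}$ states.
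\end{theorem}

For a fixed integer base $k$, this also improves the order of the bound $d\lceil h/(k-1)\rceil$ given in \cite{CY}.

To state the converse, call $U$ \emph{unimodular} if there are integers $c_1,\dots,c_r$ such that
\begin{equation}\label{eq:unimodular}
  n=c_1\phi(n)+c_2\phi^2(n)+\dots+c_r\phi^r(n)\qquad\text{for all } n\in\N .
\end{equation}
For a Parry numeration, this means that $U$ satisfies a linear recurrence whose characteristic polynomial is monic, with integer coefficients and constant term $\pm1$. The Zeckendorf numeration is unimodular, as $n=\phi^2(n)-\phi(n)$. So are the Tribonacci numeration and the non-Pisot numeration $u_n=u_{n-1}+u_{n-6}$ starting with $1,2,\dots,6$. Base $k$ is not.

\begin{theorem}\label{thm:converse}
Let $U$ be a Pisot or Parry numeration and let $R$ be a commutative ring.
\begin{enumerate}[\rm(a)]
\item The $U$-regular series over $R$ coincide with the solutions of weakly isolating $U$-Mahler equations if and only if $U$ is unimodular.
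\item In all cases, they coincide with the coordinates of solutions of weakly isolating $U$-Mahler systems.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:Z} is a special case of (a). Finally we show that, for Z, neither the order of the bound nor the hypothesis on $A_0$ in Theorem~\ref{thm:direct} can be improved.

\begin{theorem}\label{thm:sharp}\leavevmode
\begin{enumerate}[\rm(a)]
\item Let $d\ge2$ and $h\ge1$. Over any commutative ring there is an isolating Z-Mahler equation, of exponent at most $d$ and height at most $h$, with a solution that no weighted automaton with fewer than $(d+h)/46$ states generates.
\item Let $\FF$ be a field and let $A_0\in\FF[x]$ have at least two non-zero terms. Then some Z-Mahler equation over $\FF$ with first coefficient $A_0$ has a solution which is not Z-regular.
\end{enumerate}
\end{theorem}

So the roots of unity which are allowed in base $k$ have no counterpart for Z. Also, over each finite field there are solutions of Z-Mahler equations which are not Z-automatic, and thus a Christol theorem for Z must restrict the equations.

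The automaton of \cite{CY} tracks the linearity defect of $\phi$ using normalisation of addition. Ours does not use addition. After reading a word $w$, it stores the coefficients of $f,\Phi(f),\dots,\Phi^{d-1}(f)$ in a window of width $O(h)$ around the integer with expansion $w0^m$, where $m$ is of order $\log h$. Looking $m$ digits ahead makes the behaviour of $\phi$ on this window depend on a bounded amount of information about $w$, whatever the value of $h$. This is akin to the collaring of tiles \cite{AP}; windows of consecutive terms are used in base $k$ in \cite{HKL}.

For the converse, we lift the matrices of an automaton to Laurent polynomials in several variables. The use of several variables for such sequences goes back to Cobham \cite{Cobham}; see also \cite{AF}. The point here is that when $U$ is unimodular, the lifted Mahler operator is invertible. Hilbert's basis theorem can then replace the linear dependence argument of \cite{Becker,CY}, and it yields a relation in which the coefficient of $f$ is a unit.

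Section~\ref{sec:prelim} contains definitions and the finiteness properties of numerations that we need. We prove Theorem~\ref{thm:direct} in Section~\ref{sec:direct} and Theorem~\ref{thm:converse} in Section~\ref{sec:converse}. In Section~\ref{sec:Z} we return to the Zeckendorf numeration and prove Theorem~\ref{thm:sharp}. Some remaining questions are listed at the end.

\section{Numerations and weighted automata}\label{sec:prelim}

\subsection{Basic notation}\label{sec:notation}

A \emph{numeration} is a strictly increasing sequence of integers $U=(u_n)_{n\ge0}$ with $u_0=1$ and $u_{n+1}/u_n$ bounded. Let $b_*$ be the least integer such that $u_{n+1}\le(b_*+1)u_n$ for all $n$, and let $B=\{0,\dots,b_*\}$. The value of a word $w=w_\ell\cdots w_0\in B^*$ is $[w]=\sum_iw_iu_i$. We write $(n)_U$ for the greedy expansion of $n$; the expansion of $0$ is the empty word $\varepsilon$. As in \cite{CY}, set
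\[
  \phi(n)=[(n)_U0]\qquad\text{and}\qquad
  \Phi\Bigl(\sum_{n\ge0}f_nx^n\Bigr)=\sum_{n\ge0}f_nx^{\phi(n)} .
\]
The operator $\Phi$ is well defined because $\phi(n)\ge n$.

Let $L$ be the set of greedy expansions with leading zeros allowed. A word is in $L$ if and only if each of its suffixes $z$ satisfies $[z]<u_{|z|}$. So $L$ is closed under taking suffixes and under lowering digits. The words of length $m$ in $L$, in lexicographic order, have values $0,1,\dots,u_m-1$. Let $\Lb$ be the set of prefixes of words of $L$.

We say that $U$ is a \emph{Pisot numeration} if it satisfies the linear recurrence given by the minimal polynomial of a Pisot number $\beta$. Then $u_n=\kappa\beta^n+O(\eta^n)$ for some $\kappa>0$ and $0<\eta<1$, and $L$ is a regular language; see \cite{BH} and \cite[Chapter~7]{Lothaire}. Here $L$ need not be closed under appending zeros, and $\phi$ need not be increasing. For $U=1,3,4,7,\dots$ we have $\phi(2)=6$ and $\phi(3)=4$.

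Now let $\beta>1$ be real and let $t_1t_2\cdots$ be the quasi-greedy $\beta$-expansion of $1$. Thus $\sum_i t_i\beta^{-i}=1$, $t_1\ge1$, and infinitely many $t_i$ are non-zero. If this sequence is ultimately periodic, then
\begin{equation}\label{eq:parry}
  u_n=t_1u_{n-1}+\dots+t_nu_0+1\qquad(n\ge0)
\end{equation}
defines a \emph{Parry numeration}. We use the following classical facts; see \cite{Bertrand}, \cite[Chapter~7]{Lothaire} and \cite[Section~2]{MPR}. A word is in $L$ if and only if each of its suffixes $z$ is lexicographically at most $t_1\cdots t_{|z|}$. The language $L$ is regular, contains each word $t_1\cdots t_j$, equals $\Lb$, and is closed under appending zeros. Finally $u_n\sim\kappa\beta^n$ for some $\kappa>0$, and $U$ satisfies a monic linear recurrence over $\Z$.

From now on $U$ is a Pisot or Parry numeration. Let $E$ be the shift on $\Z^\N$, so that $(Ea)_m=a_{m+1}$. To $w\in B^*$ we attach the number $[w]_\beta=\sum_iw_i\beta^i$ and the sequence
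\[
  \pos w=\sum_iw_iE^iU,\qquad\text{that is,}\qquad \pos w_m=[w0^m].
\]
Note that $\pos{wb}=E\pos w+bU$ for $b\in B$, and that $\pos w_m/u_m$ tends to $[w]_\beta$.

\subsection{Automata and Mahler systems}

We describe a \emph{weighted automaton} over $R$ with $s$ states by its matrix representation $(I,\mu,G)$. Here $I\in R^{1\times s}$ and $G\in R^{s\times1}$ hold the initial and final weights, and $\mu:B^*\to R^{s\times s}$ is a monoid morphism. The automaton \emph{generates} $f=\sum f_nx^n$ if $f_n=I\mu((n)_U)G$ for all $n$, and $f$ is then \emph{$U$-regular}. If $R$ is finite, the row vectors $I\mu(w)$ are the states of a deterministic automaton generating $f$, and there are at most $|R|^s$ of them.

A \emph{weakly isolating $U$-Mahler system} of size $r$ is an equation
\begin{equation}\label{eq:system}
  x^Ny=\sum_{i=1}^d\Phi^i(y)A_i(x),
\end{equation}
where $y$ is a row vector of $r$ series, on which $\Phi$ acts coordinatewise, and $A_i\in R[x]^{r\times r}$. Its exponent is $d$, and its height is the maximum of $N$ and the degrees of the $A_i$.

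\subsection{The local structure of the function $\phi$}

The next lemma isolates what the two families of numerations have in common. The arguments for (a) are classical; for the Pisot case compare \cite{Frougny}.

\begin{lemma}\label{lem:basic}
There are constants $c_0>0$ and $0<\theta<1$ with the following properties.
\begin{enumerate}[\rm(a)]
\item For each $M>0$ the set
$\mathcal D_M=\{\pos{w'}-\pos w: w,w'\in\Lb,\ |[w']_\beta-[w]_\beta|\le M\}$
is finite.
\item For $w,w'\in\Lb$ and $m\ge0$, we have
$|[w']_\beta-[w]_\beta|\le c_0\bigl(1+|\pos{w'}_m-\pos w_m|/u_m\bigr)$.
\item For $w\in\Lb$ and $k,m\ge0$, we have
$|k-\pos w_m|\le\theta\,|\phi(k)-\pos w_{m+1}|+c_0$.
\end{enumerate}
If $U$ is Pisot, one can take $\theta=1/\beta$.
\end{lemma}

\begin{proof}
Suppose that $U$ is Pisot. The numbers $[w']_\beta-[w]_\beta$ lie in $\Z[\beta]$ and their other conjugates are uniformly bounded, so finitely many of them have modulus at most $M$. The $\Z$-linear map $\Z[\beta]\to\Z^\N$ sending $\beta^i$ to $E^iU$ is well defined and sends $[w]_\beta$ to $\pos w$. This gives (a). Next, $\pos w_m=\kappa\beta^m[w]_\beta+O(1)$, uniformly in $w\in B^*$ and $m$. This gives (b), and also
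\begin{equation}\label{eq:pisot}
  \pos w_{m+1}=\beta\pos w_m+O(1)\qquad\text{and}\qquad\phi(k)=\beta k+O(1),
\end{equation}
from which (c) follows with $\theta=1/\beta$.

Suppose that $U$ is Parry. Let $w,w^+\in L$ have the same length and values $n$ and $n+1$. They are lexicographically consecutive, and $L$ is closed under lowering digits, so $w=vbz$ and $w^+=v(b+1)0^j$ with $b\in B$ and $j=|z|$. Then $[z]=u_j-1$, so $z=t_1\cdots t_j$. Using \eqref{eq:parry},
\begin{equation}\label{eq:gaps}
\begin{aligned}
  \pos{w^+}_m-\pos w_m&=t_{j+1}u_{m-1}+\dots+t_{j+m}u_0+1,\\
  [w^+]_\beta-[w]_\beta&=\sum_{i\ge1}t_{j+i}\beta^{-i}.
\end{aligned}
\end{equation}
Both quantities are positive, and they depend on $w$ only through the tail $t_{j+1}t_{j+2}\cdots$, for which there are finitely many possibilities. The first, divided by $u_m$, tends to the second. Hence the second is at most $c_0/u_m$ times the first, for some $c_0$ and all $w$ and $m$. Summing over consecutive integers gives (a) and (b).

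For (c), take $m=1$ in \eqref{eq:gaps} to get $\phi(n+1)-\phi(n)=t_{j+1}+1$. This is at least $1$, and it is at least $2$ if $(n+1)_U$ does not end in $0$, as then $j=0$. If $s$ exceeds the length of each block of zeros in $t_1t_2\cdots$, then $v0^s1\in L$ for all $v\in L$. The values of these words start at $1$ and, by \eqref{eq:gaps}, have gaps bounded by some integer $g$. Therefore
\[
  |\phi(k)-\phi(k')|\ge(1+1/g)|k-k'|-1\qquad\text{for all }k,k'\ge0 .
\]
Take $k'=\pos w_m$, for which $\phi(k')=\pos w_{m+1}$, and enlarge $c_0$ if necessary.
\end{proof}

We deduce that one finite automaton describes $\phi$ near $\pos w_m$ at all scales $m$ at once.

\begin{lemma}\label{lem:types}
For each $K\ge0$ there is a map $\tau$ from $\Lb$ onto a finite set $T$ such that:
\begin{enumerate}[\rm(a)]
\item $\tau(0w)=\tau(w)$, and $\tau(w)$ determines the set $L_w=\{z\in B^*:wz\in L\}$;
\item if $b\in B$ and $wb\in\Lb$, then $\tau(w)$ and $b$ determine $\tau(wb)$;
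\item if $m\ge0$ and $e$ is an integer with $|e|\le Ku_m$, then $\tau(w)$, $m$ and $e$ determine whether $\pos w_m+e\ge0$ and, if so, they determine $\phi(\pos w_m+e)-\pos w_{m+1}$.
\end{enumerate}
\end{lemma}

We call $\tau(w)$ the \emph{$K$-type} of $w$.

\begin{proof}
Let $M=\max\{c_0(K+2),\,b_*/(\beta-1)\}$. Set $\tau(w)=(L_w,\mathcal N(w))$, where
\[
  \mathcal N(w)=\bigl\{(\pos{w'}-\pos w,\,L_{w'}): w'\in\Lb,\ |[w']_\beta-[w]_\beta|\le M\bigr\}.
\]
As $L$ is regular and $\mathcal D_M$ is finite, $\tau$ takes finitely many values. Property (a) is clear.

Consider a word contributing to $\mathcal N(wb)$. After padding it with a zero we can write it as $w'b'$, with $w'\in\Lb$ and $b'\in B$. Then $|[w']_\beta-[w]_\beta|\le(M+b_*)/\beta\le M$, so $w'$ contributes to $\mathcal N(w)$. Hence $\mathcal N(wb)$ consists of those pairs
\[
  \bigl(Ea+(b'-b)U,\ \{z:b'z\in Y\}\bigr),\qquad (a,Y)\in\mathcal N(w),\quad b'\in B,
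\]
whose second component is non-empty and for which $|\beta\lim_m(a_m/u_m)+b'-b|\le M$. This proves (b).

The integer $\pos w_m+e$ is non-negative if and only if it equals $[w'z]$ for some $w'z\in L$ with $|z|=m$. In that case $|\pos{w'}_m-\pos w_m|\le(K+1)u_m$, so $w'$ contributes to $\mathcal N(w)$ by Lemma~\ref{lem:basic}(b). Thus $\pos w_m+e\ge0$ if and only if $e=a_m+[z]$ for some $(a,Y)\in\mathcal N(w)$ and some $z\in Y$ of length $m$. Then $\phi(\pos w_m+e)-\pos w_{m+1}=a_{m+1}+[z0]$, which proves (c).
\end{proof}

\section{From Mahler equations to weighted automata}\label{sec:direct}

Storing $d$ windows of width $O(h)$ would cost $O(dh)$ states. We do better because the series $\Phi^i(f)$ become sparser as $i$ grows. For a fixed $K$, define
\[
  J_{m,i}=\{e\in\Z: |e|\le Ku_m\text{ and }\pos w_m+e\in\phi^i(\N)\text{ for some }w\in\Lb\}.
\]

\begin{lemma}\label{lem:count}
We have $\sum_{i=0}^{d-1}|J_{m,i}|=O(u_m+d)$, with a constant depending only on $U$ and $K$.
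\end{lemma}

\begin{proof}
Since $J_{m,i}\subseteq J_{m,m}$ for $i\ge m$, and $u_0+\dots+u_m=O(u_m)$, it suffices to show that $|J_{m,i}|=O(u_{m-i})$ for $i\le m$. Let $\pos w_m+e=\phi^i(k)$ with $|e|\le Ku_m$.

If $U$ is Parry, write $k=[w'z]$ with $w'z\in L$ and $|z|=m-i$. Then $e=a_m+[z0^i]$, where $a=\pos{w'}-\pos w$. As $[z0^i]<u_m$, Lemma~\ref{lem:basic}(b) shows that $a$ lies in the finite set $\mathcal D_{c_0(K+2)}$. There are $u_{m-i}$ choices for $z$, and the bound follows.

If $U$ is Pisot, set $e_\ell=\phi^{\ell-m+i}(k)-\pos w_\ell$ for $m-i\le\ell\le m$, so that $e_m=e$. Lemma~\ref{lem:basic}(c) gives $|e_\ell|\le|e_{\ell+1}|/\beta+c_0$. Hence
\[
  |e_\ell|\le\beta^{\ell-m}Ku_m+\frac{c_0\beta}{\beta-1}\le K'u_\ell,
\]
where $K'$ depends only on $U$ and $K$. Since $e_{\ell+1}=\phi(\pos w_\ell+e_\ell)-\pos w_{\ell+1}$, Lemma~\ref{lem:types}(c) shows that $e$ is determined by $e_{m-i}$ and the $K'$-type of $w$. This leaves $O(u_{m-i})$ possibilities.
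\end{proof}

Theorem~\ref{thm:direct} is the case $r=1$ of the following statement.

\begin{proposition}\label{prop:direct}
There is a constant $C=C(U)$ such that each coordinate of a solution of a weakly isolating $U$-Mahler system of size $r$, exponent $d$ and height $h$ is generated by a weighted automaton with at most $Cr(d+h)$ states.
\end{proposition}

\begin{proof}
Let $f$ solve \eqref{eq:system}. For $n\in\Z$, let $g_i(n)\in R^{1\times r}$ be the coefficient of $x^n$ in $\Phi^i(f)$; it is zero if $n\notin\phi^i(\N)$. Write $x^{-N}A_i(x)=\sum_{|j|\le h}\alpha_{i,j}x^j$. For all $n\in\Z$ we have
\begin{equation}\label{eq:rec}
  g_0(n)=\sum_{i=1}^d\sum_{|j|\le h}g_i(n-j)\,\alpha_{i,j}
  \qquad\text{and}\qquad
  g_i(n)=\sum_{k\,:\,\phi(k)=n}g_{i-1}(k)\quad(i\ge1).
\end{equation}

Set $H_\ell=b_*(u_0+\dots+u_{\ell-1})$, so that $H_0=0$. Choose $K$, depending only on $U$, such that
\begin{equation}\label{eq:K}
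  \theta(K+b_*+1)+c_0\le K\qquad\text{and}\qquad H_\ell\le Ku_\ell\ \text{ for all }\ell .
\end{equation}
Let $\tau:\Lb\to T$ be the $K$-type. Let $m$ be least with $u_m\ge h$; then $u_m\le1+(b_*+1)h$. For $w\in\Lb$, let $V(w)$ be the row vector made up of the entries
\begin{align}
  &g_i(\pos w_m+e), && 0\le i<d,\quad e\in J_{m,i},\label{eq:far}\\
  &g_0(\pos w_\ell+e), && 0\le\ell<m,\quad 0\le e\le H_\ell .\label{eq:near}
\end{align}
By Lemma~\ref{lem:count}, its length $s$ is $O(r(d+h))$. One of its entries is $g_0(\pos w_0)=f_{[w]}$. If $|e|\le Ku_m$ and $e\notin J_{m,i}$, then $g_i(\pos w_m+e)=0$ for all $w\in\Lb$. So for each $i<d$ and each $|e|\le Ku_m$, the vector $g_i(\pos w_m+e)$ is a fixed linear function of $V(w)$.

We claim that there are matrices $M_{t,b}\in R^{s\times s}$, for $t\in T$ and $b\in B$, such that
\begin{equation}\label{eq:step}
  V(wb)=V(w)\,M_{\tau(w),b}\qquad\text{whenever }wb\in\Lb .
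\end{equation}
An entry of $V(wb)$ of the form \eqref{eq:near} equals $g_0(\pos w_{\ell+1}+bu_\ell+e)$, where $0\le bu_\ell+e\le H_{\ell+1}\le Ku_{\ell+1}$. So it can be read from $V(w)$.

By the first relation in \eqref{eq:rec}, an entry of $V(wb)$ of the form \eqref{eq:far} is a fixed linear function of the vectors $g_i(\pos{wb}_m+e)$ with $1\le i\le d$ and $|e|\le(K+1)u_m$. By the second relation, such a vector is the sum of $g_{i-1}(k)$ over all $k\ge0$ with
\[
  \phi(k)-\pos w_{m+1}=bu_m+e .
\]
By Lemma~\ref{lem:basic}(c) and \eqref{eq:K}, each such $k$ has the form $\pos w_m+e'$ with
\[
  |e'|\le\theta(K+b_*+1)u_m+c_0\le Ku_m .
\]
By Lemma~\ref{lem:types}(c), the set of the $e'$ that occur depends only on $\tau(w)$, $b$ and $e$. This proves \eqref{eq:step}.

Now take $T\times\{1,\dots,s\}$ as state set. The vector $I$ is $V(\varepsilon)$ in the block $\tau(\varepsilon)$ and zero elsewhere. The matrix $\mu(b)$ has the block $M_{\tau(w),b}$ in position $(\tau(w),\tau(wb))$ whenever $wb\in\Lb$, and is zero elsewhere. By Lemma~\ref{lem:types}(b), each block row has at most one non-zero block. So for $w\in\Lb$, induction and \eqref{eq:step} show that $I\mu(w)$ is $V(w)$ in the block $\tau(w)$ and zero elsewhere. Let $G$ select, in every block, the required coordinate of the entry $f_{[w]}$. This automaton has $|T|s$ states, and $T$ depends only on $U$.
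\end{proof}

\section{From weighted automata to Mahler equations}\label{sec:converse}

\subsection{The system attached to an automaton}\label{sec:attached}

For $n\in\N$ let $o(n)=(\phi^i(n))_{i\ge0}$ be the \emph{orbit} of $n$. We first compare iterating $\phi$ with appending several zeros.

\begin{lemma}\label{lem:orbits}
If $K$ is large enough, then for $w\in L$ the sequence $o([w])-\pos w$ depends only on the $K$-type of $w$.
\end{lemma}

\begin{proof}
If $U$ is Parry, this sequence is zero. If $U$ is Pisot, its terms satisfy $e_0=0$ and
\[
  e_{i+1}=\phi(\pos w_i+e_i)-\pos w_{i+1}=\beta e_i+O(1),
\]
by \eqref{eq:pisot}. So $|e_i|\le Ku_i$ for some $K$ independent of $w$ and $i$. Now apply Lemma~\ref{lem:types}(c) inductively.
\end{proof}

Fix such a $K$, let $\tau:\Lb\to T$ be the $K$-type, and write
\begin{equation}\label{eq:orbit}
  o([w])=\pos w+\xi_{\tau(w)}\qquad(w\in L).
\end{equation}
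Set $\xi_t=0$ for $t\notin\tau(L)$.

Let $f$ be $U$-regular. Take an automaton generating $f$, and make it ignore leading zeros by adding a new initial state with a loop labelled $0$. Then take its product with the partial deterministic automaton on $T$ given by Lemma~\ref{lem:types}(a) and (b), in which $\tau(L)$ is the set of final states. We obtain an automaton $(I,\mu,G)$, with a state set of the form $Q\times T$, such that
\begin{itemize}
\item $I\mu(0)=I$;
\item $I\mu(w)$ is supported on $Q\times\{\tau(w)\}$ if $w\in\Lb$, and is zero otherwise;
\item $I\mu(w)G$ equals $f_{[w]}$ if $w\in L$, and is zero otherwise.
\end{itemize}
Let $W$ be the set of words that do not begin with $0$, including $\varepsilon$. For $i\ge 0$ define a row vector of series by
\[
  s_i=\sum_{w\in W}x^{\pos w_i}\,I\mu(w).
\]
The words $wb$ with $w\in W$ and $b\in B$ are the non-empty words of $W$, together with the word $0$, which contributes the same term as $\varepsilon$. Therefore
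\begin{equation}\label{eq:si}
  s_i=s_{i+1}\sum_{b\in B}x^{bu_i}\mu(b).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:converse}(b)]
One inclusion is Proposition~\ref{prop:direct}. For the other, let $f$ be $U$-regular. By Lemma~\ref{lem:types}(c), the integer $\phi(\pos w_0)-\pos w_1$ depends only on $\tau(w)$, for $w\in\Lb$. So $\Phi(s_0)=s_1D$, where $D$ is a diagonal matrix of integer powers of $x$. By \eqref{eq:si},
\[
  s_0=\Phi(s_0)\,D^{-1}\sum_{b\in B}x^b\mu(b),
\]
and $f=s_0G$. Multiplying by a power of $x$, we get a weakly isolating system of exponent $1$ for the vector $(s_0,f)$.
\end{proof}

\subsection{Unimodular numerations}

Let $\Lambda$ be the subgroup of $\Z^\N$ generated by all orbits $o(n)$ and all shifts $E^iU$. It is stable under $E$, since $Eo(n)=o(\phi(n))$. By \eqref{eq:orbit} it is also generated by the $E^iU$ and the finitely many $\xi_t$. As $U$ satisfies a monic recurrence over $\Z$, the group $\Lambda$ is finitely generated.

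\begin{lemma}\label{lem:invertible}
If $U$ is unimodular, then $E$ is an automorphism of $\Lambda$.
\end{lemma}

\begin{proof}
By \eqref{eq:unimodular}, each orbit $a$ satisfies $a=\sum_ic_iE^ia$. So does $a=U$. Indeed, if $U$ is Parry then $U=o(1)$. If $U$ is Pisot, divide \eqref{eq:unimodular} by $n$ and let $n\to\infty$ to get $1=\sum_ic_i\beta^i$; so the minimal polynomial of $\beta$ divides $1-\sum_ic_it^i$. Hence $\sum_ic_iE^{i-1}$ is inverse to $E$ on $\Lambda$.
\end{proof}

\begin{proposition}\label{prop:unimodular}
If $U$ is unimodular, then each $U$-regular series over $R$ is a solution of a weakly isolating $U$-Mahler equation.
\end{proposition}

\begin{proof}
Let $f$, $(I,\mu,G)$ and $s_i$ be as in Section~\ref{sec:attached}. Let $R_0$ be the subring of $R$ generated by the weights, and let $\mathcal R=R_0[\Lambda]$ be the group ring, with basis $(X^a)_{a\in\Lambda}$. It is a finitely generated commutative ring, so it is Noetherian. By Lemma~\ref{lem:invertible}, $X^a\mapsto X^{Ea}$ defines an automorphism of $\mathcal R$, which we also call $E$. For $i\ge0$, let $\pi_i:\mathcal R\to R_0[x,x^{-1}]$ be the $R_0$-algebra morphism with $\pi_i(X^a)=x^{a_i}$. Then
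\begin{equation}\label{eq:pi}
  \pi_i\circ E^{-j}=\pi_{i-j}\qquad(0\le j\le i).
\end{equation}
We apply these maps to matrices entrywise.

Let $\mathbf M=\sum_{b\in B}X^{bU}\mu(b)$, and let $\mathbf G$ be the column vector whose entry at the state $(q,t)$ is $G_{(q,t)}X^{\xi_t}$. By \eqref{eq:si} and \eqref{eq:orbit},
\begin{equation}\label{eq:lift}
  s_i=s_{i+1}\,\pi_i(\mathbf M)\qquad\text{and}\qquad\Phi^i(f)=s_i\,\pi_i(\mathbf G).
\end{equation}
Define column vectors over $\mathcal R$ by $v_0=\mathbf G$ and
\[
  v_j=E^{-1}(\mathbf M)\,E^{-2}(\mathbf M)\cdots E^{-j}(\mathbf M)\,E^{-j}(\mathbf G)\qquad(j\ge1).
\]
For $0\le j\le d$, Equations \eqref{eq:pi} and \eqref{eq:lift} give
\[
  s_d\,\pi_d(v_j)=s_d\,\pi_{d-1}(\mathbf M)\cdots\pi_{d-j}(\mathbf M)\,\pi_{d-j}(\mathbf G)=\Phi^{d-j}(f).
\]
The submodules $\mathcal Rv_0+\dots+\mathcal Rv_j$ of a free module of finite rank form an ascending chain, which must stabilise. So for some $d\ge1$ we have $v_d=\sum_{i=1}^dp_iv_{d-i}$ with $p_i\in\mathcal R$. Apply $\pi_d$ and multiply on the left by $s_d$ to obtain
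\[
  f=\sum_{i=1}^d\pi_d(p_i)\,\Phi^i(f).
\]
The $\pi_d(p_i)$ are Laurent polynomials, so multiplying by a power of $x$ completes the proof.
\end{proof}

Carton and Yassawi ask for a Z-regular series which solves no isolating equation. The following example has this property, and its constant term is $1$.

\begin{example}\label{ex:not-isolating}
Write $Z=(F_n)_{n\ge0}$, and let $f=1+\sum_{n\ge0}x^{F_n}$ over any ring. This series is Z-regular. We have $\Phi^i(f)=f-P_i$, where $P_i=x^{F_0}+\dots+x^{F_{i-1}}$, and so
\[
  xf=(1+x)\Phi(f)-\Phi^2(f).
\]
Suppose that $f=\sum_{i=1}^dA_i\Phi^i(f)$. Then $(\sum_iA_i-1)f=\sum_iA_iP_i$ is a polynomial. As the gaps in the support of $f$ tend to infinity, this forces $\sum_iA_i=1$ and $\sum_iA_iP_i=0$. But the coefficient of $x$ in the last sum is $\sum_iA_i(0)=1$, a contradiction.
\end{example}

\subsection{Non-unimodular numerations}

The next proposition, together with Propositions~\ref{prop:direct} and~\ref{prop:unimodular}, proves Theorem~\ref{thm:converse}(a), since polynomials are $U$-regular.

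\begin{proposition}
If $U$ is not unimodular, then there is a polynomial $x^k-x^{k'}$ which solves no weakly isolating $U$-Mahler equation, over any ring.
\end{proposition}

\begin{proof}
Let $\Omega\subseteq\Lambda$ be the group generated by the orbits. It is free of finite rank and stable under $E$. The characteristic polynomial $\chi$ of $E$ on $\Omega$ annihilates each orbit. So each orbit is ultimately periodic modulo every integer. Also $\chi(0)\neq\pm1$, as otherwise \eqref{eq:unimodular} would hold. Let $p$ be a prime dividing $\chi(0)$.

The group $\Omega'=\Q\Omega\cap\Z^\N$ is also free of finite rank, as its elements are determined by their first $\deg\chi$ terms. The determinant of $E$ on $\Omega'$ is $\pm\chi(0)$. So there is $a\in\Omega'\setminus p\Omega'$ with $Ea\in p\Omega'$. Then $p$ divides $a_i$ for all $i\ge1$ but not $a_0$, so $a$ is not purely periodic modulo $p$. Choose $g\ge1$ with $ga\in\Omega$. As $ga$ is not purely periodic modulo $q=gp$, neither is some orbit $o(n)$.

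Let $\ell$ be an eventual period of $o(n)$ modulo $q$, and let $j$ be the largest index such that $k=\phi^j(n)$ and $k'=\phi^{j+\ell}(n)$ are not congruent modulo $q$. Set $f=x^k-x^{k'}$. In $R[x]/(x^q-1)$, the polynomial $\Phi^i(f)$ vanishes for each $i\ge1$, whereas $x^Nf$ does not vanish for any $N$.
\end{proof}

\section{Optimality for the Zeckendorf numeration}\label{sec:Z}

\subsection{The Zeckendorf numeration}

In this section $U=Z=(F_n)_{n\ge0}$, where $F_{-1}=F_0=1$ and $F_{n+1}=F_n+F_{n-1}$. The language $L$ consists of the binary words without two consecutive $1$s. We write $\varphi$ for the golden ratio. If $0\le e<F_{m-1}$, then the expansion of $\phi^m(k)+e$ is that of $k$, followed by that of $e$ padded to length $m$. In particular
\begin{equation}\label{eq:additive}
  \phi^i(\phi^m(k)+e)=\phi^{m+i}(k)+\phi^i(e)\qquad(0\le e<F_{m-1}).
\end{equation}

Let $\sigma$ be the substitution $\mathsf a\mapsto\mathsf{ab}$, $\mathsf b\mapsto\mathsf a$, and let $\mathsf p_k$ be the prefix of length $k$ of its fixed point $\mathsf{abaab}\cdots$. It is standard that if $k=F_{i_1}+F_{i_2}+\cdots$ is the greedy decomposition, with $i_1>i_2>\cdots$, then $\mathsf p_k=\sigma^{i_1}(\mathsf a)\sigma^{i_2}(\mathsf a)\cdots$. Hence $\sigma(\mathsf p_k)=\mathsf p_{\phi(k)}$, and
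\begin{equation}\label{eq:Zgaps}
  \phi^m(k+1)-\phi^m(k)=
  \begin{cases}
    F_m&\text{if }\mathsf p_{k+1}=\mathsf p_k\mathsf a,\\
    F_{m-1}&\text{if }\mathsf p_{k+1}=\mathsf p_k\mathsf b.
  \end{cases}
\end{equation}

\subsection{A lower bound for the number of states}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Suppose that $w_1,\dots,w_s$ and $z_1,\dots,z_s$ are words such that each $w_iz_j$ is a greedy expansion and $(f_{[w_iz_j]})_{i,j}$ is the identity matrix. For any automaton generating $f$, this matrix is the product of the matrix with rows $I\mu(w_i)$ and the matrix with columns $\mu(z_j)G$. Reducing modulo a maximal ideal and comparing ranks, we see that the automaton has at least $s$ states. We give two examples, one with $s=d$ and one with $s\ge h/45$. This suffices, as $\max(d,h/45)\ge(d+h)/46$.

First let $f=\prod_{j\ge0}(1+x^{F_{dj}})$. As $d\ge2$, it satisfies $f=(1+x)\Phi^d(f)$, and $f_{F_m}$ is $1$ or $0$ according as $d$ divides $m$ or not. Take $w_i=10^i$ and $z_j=0^{d-j}$ for $1\le i,j\le d$.

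For the second example we may assume that $h\ge5$. Let $r\ge2$ be the largest integer with $\varphi^{2r-1}\le h$, and let $q=\lfloor\varphi^{r-2}\rfloor$. Since $F_r\le\varphi^{r+1}$, we have
\[
  qF_r\le h\qquad\text{and}\qquad q^2\ge\frac{\varphi^{2r-4}}4>\frac h{4\varphi^5}>\frac h{45}.
\]
We use the formula $\phi(k)=\lfloor\varphi k+\varphi-1\rfloor$ from \cite[Section~3.2]{CY}. It shows that an integer $k'$ with $|k'-\varphi k|<\varphi^{-2}$ equals $\phi(k)$. As $|F_{\ell+1}-\varphi F_\ell|=\varphi^{-\ell-2}$, for $i\ge r$ and $n\ge0$ we have
\[
  |q\phi^{i+1}(n)-\varphi\, q\phi^i(n)|<q\sum_{\ell\ge r}\varphi^{-\ell-2}=q\varphi^{-r}\le\varphi^{-2}.
\]
So $\phi(q\phi^i(n))=q\phi^{i+1}(n)$. Since $\N$ is the disjoint union of $\phi(\N)$ and $\phi^2(\N)+1$, it follows that $f=\sum_{n\ge0}x^{q\phi^r(n)}$ satisfies
\[
  f=\Phi(f)+x^{qF_r}\Phi^2(f).
\]
It also follows that $q$ divides both $n$ and $\phi(n)$ whenever $f_n\neq0$.

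For each integer $a$, the numbers $\varphi(a+qt)$, $t\ge1$, are dense modulo $q$. So there are positive integers $k_1,\dots,k_{q^2}$ for which the pairs $(k_i,\phi(k_i))$ are distinct modulo $q$. Fix $m$ with $F_{m-1}\ge qF_r$. As $\phi^\ell=\phi^{\ell+2}-\phi^{\ell+1}$, the pairs $(\phi^m(k_i),\phi^{m+1}(k_i))$ are also distinct modulo $q$. By \eqref{eq:Zgaps}, the gaps in the support of $f$ are at most $qF_r$. So for each $j$ there is $0\le e_j<F_{m-1}$ with $f_{\phi^m(k_j)+e_j}=1$. If $f_{\phi^m(k_i)+e_j}\ne0$, then \eqref{eq:additive} gives
\[
  (\phi^m(k_i),\phi^{m+1}(k_i))\equiv-(e_j,\phi(e_j))\equiv(\phi^m(k_j),\phi^{m+1}(k_j))\pmod q,
\]
so $i=j$. Take $w_i=(k_i)_Z$, and let $z_j$ be $(e_j)_Z$ padded to length $m$.
\end{proof}

\begin{remark}
Over $\Q$, the order $h$ is already attained with exponent $1$. By the same estimate, the series $\prod_{\ell\ge r}(1+x^{qF_\ell})$ solves $y=(1+x^{qF_r})\Phi(y)$. It has the same support as the second series above, so the same words give an invertible diagonal matrix of size $q^2$.
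\end{remark}

\subsection{Representations along the Fibonacci word}

Let $\Gamma$ be the free group on $\mathsf a$ and $\mathsf b$. The substitution $\sigma$ extends to an automorphism of $\Gamma$. The following lemma is a linear relative of the fact that the return words to a factor of a Sturmian word generate $\Gamma$; see \cite{Tree}. Matrices act on row vectors.

\begin{lemma}\label{lem:span}
Let $\FF$ be a field and $n\ge1$. There is an integer $c\ge1$ such that, for each morphism $\rho:\Gamma\to\mathrm{GL}_n(\FF)$ and each $v\in\FF^n$, the span of the vectors $v\rho(\mathsf p_k)$, $0\le k<F_{c-1}$, is invariant under $\rho(\Gamma)$.
\end{lemma}

\begin{proof}
Let $S_m$ be the span of all the vectors $v\rho(\mathsf p_{\phi^m(k)})$, $k\ge0$. These spaces decrease and contain $v$, so they equal some $S\ni v$ for $m\ge m_0$. Each image of a letter under $\sigma$ begins with $\mathsf a$, so $\mathsf p_{\phi(k)}\mathsf a=\mathsf p_{\phi(k)+1}$. Applying $\sigma^m$ gives $S_{m+1}\,\rho(\sigma^m(\mathsf a))\subseteq S_m$. Thus $S$ is invariant under the images of $\sigma^{m_0+1}(\mathsf a)$ and of $\sigma^{m_0}(\mathsf a)=\sigma^{m_0+1}(\mathsf b)$. These two words generate $\Gamma$. So $S$ is invariant under $\rho(\Gamma)$, and since $v\in S$ we get $S_0=S$.

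It remains to span $S_0$ with a number of prefixes that does not depend on $\rho$ or $v$. For a column vector $v'$, regard each scalar $v\rho(\mathsf p_k)v'$ as a polynomial in the entries of $v$, $v'$, $\rho(\mathsf a)$ and $\rho(\mathsf b)$. By Hilbert's basis theorem there is a $c$ such that all these polynomials lie in the ideal generated by those with $k<F_{c-1}$. So a linear form which vanishes on $v\rho(\mathsf p_k)$ for all $k<F_{c-1}$ vanishes on $S_0$.
\end{proof}

In passing, this answers another question of \cite{CY}. The base-$k$ statement is \cite[Theorem~2.11]{AS}.

\begin{corollary}
Over a field, $\sum_n\alpha^nx^n$ is Z-regular if and only if $\alpha$ is zero or a root of unity.
\end{corollary}

\begin{proof}
The case $\alpha=0$ is clear. If $\alpha^q=1$, use the automaton that stores $([w],[w0])$ modulo $q$. Conversely, let the series be Z-regular, with $\alpha\ne0$. The sequences $(\alpha^{\phi^m(k)})_{k\ge0}$, $m\ge0$, then span a space of finite dimension. Their terms are $\chi_m(\mathsf p_k)$, where $\chi_m$ is the character of $\Gamma$ sending $\mathsf a$ to $\alpha^{F_m}$ and $\mathsf b$ to $\alpha^{F_{m-1}}$. By Lemma~\ref{lem:span}, applied to a diagonal representation and $v=(1,\dots,1)$, a linear relation between the $\chi_m$ that holds at all the $\mathsf p_k$ holds on $\Gamma$. Distinct characters are linearly independent, so $\chi_m=\chi_{m'}$ for some $m\neq m'$, and $\alpha^{F_m}=\alpha^{F_{m'}}$.
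\end{proof}

\subsection{Z-Mahler series which are not Z-regular}

\begin{proposition}\label{prop:nonregular}
Let $\FF$ be a field, and let $A\in\FF[x]$ be non-constant with $A(0)=1$. For infinitely many $d$, the solution $f$ of
\begin{equation}\label{eq:bad}
  A(x)\,y=\Phi^d(y)
\end{equation}
with $f_0=1$ is not Z-regular.
\end{proposition}

This solution exists and is unique, because $\phi^d(k)>k$ for $k\ge1$. Theorem~\ref{thm:sharp}(b) follows on writing $A_0=\lambda x^NA$ and multiplying \eqref{eq:bad} by $\lambda x^N$.

The idea of the proof is to find linear combinations of blocks of $f$ in which the contribution of the right hand side of \eqref{eq:bad} cancels, although the combination itself is non-zero. From one such combination we will build a longer one.

\begin{proof}
Regularity is preserved by field extension, so we may assume that $\FF$ is algebraically closed. Write $A=\sum_{j=0}^ra_jx^j$ with $a_r\ne0$. Call a finite or infinite sequence $y(0),y(1),\dots$ \emph{$A$-recurrent} if $\sum_ja_jy(e-j)=0$ for all $e\ge r$ in its domain. Let $\mathcal Y$ be the space of infinite $A$-recurrent sequences. It has dimension $r$, and the shift is an invertible operator $C$ on $\mathcal Y$, which we write on the right. Let $\iota\in\mathcal Y$ be the sequence of coefficients of $1/A$. It satisfies no recurrence of order less than $r$, so it is a cyclic vector for $C$.

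Let $c$ be given by Lemma~\ref{lem:span} for $n=2r$. Choose $d>c$ such that $F_{d-1}>r$ and
\begin{equation}\label{eq:choice}
  \text{either}\quad C=1\quad\text{or}\quad C^{F_{d-2}}\ne1 .
\end{equation}
Consecutive Fibonacci numbers are coprime, so at least one of any two large consecutive integers $d$ will do.

For a finitely supported function $\nu:\N\to\FF$ and $m\ge0$, define the finite sequence
\[
  \nu_m(e)=\sum_k\nu(k)\,f_{\phi^m(k)+e}\qquad(0\le e<F_{m-1}).
\]
If $m\ge d$, then $\phi^m(k)+e$ lies in $\phi^d(\N)$ if and only if $e$ does. So \eqref{eq:additive} and \eqref{eq:bad} give, for $m\ge d$ and $r\le e<F_{m-1}$,
\begin{equation}\label{eq:levels}
  \sum_{j=0}^ra_j\nu_m(e-j)=
  \begin{cases}
    \nu_{m-d}(\ell)&\text{if }e=\phi^d(\ell),\\
    0&\text{if }e\notin\phi^d(\N).
  \end{cases}
\end{equation}
Say that an integer $m>d$ is \emph{free} if $\nu_m$ is non-zero and $A$-recurrent for some $\nu$. The integer $d+1$ is free: take for $\nu$ the indicator function of $\{0\}$, and note that $\phi^d(1)=F_d$.

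\medskip
\emph{Step 1: if there are infinitely many free integers, then $f$ is not Z-regular.}
Let $\mathcal V_m$ be the span of the sequences $(f_{\phi^m(k)+e})_{k\ge0}$ with $1\le e<F_{m-1}$. Suppose that $(I,\mu,G)$ generates $f$. For $k\ge1$, each of these sequences is a fixed linear combination of the coordinates of $I\mu((k)_Z)$. So $\sum_m\mathcal V_m$ has finite dimension.

Let $m$ be free, with witness $\nu$. Since $\phi^d(\ell)>r$ for $\ell\ge1$, Equation \eqref{eq:levels} shows that $\nu_{m-d}(\ell)=0$ for all $\ell\ge1$. It then shows the same for $\nu_{m-2d}$, $\nu_{m-3d}$, and so on. On the other hand $\nu_m(1),\dots,\nu_m(r)$ are not all zero, because $\nu_m$ is non-zero and $A$-recurrent, and $a_r\ne0$. So the linear form defined by $\nu$ vanishes on $\mathcal V_{m-d}+\mathcal V_{m-2d}+\cdots$ but not on $\mathcal V_m$. Infinitely many free integers are congruent modulo $d$, so $\sum_m\mathcal V_m$ has infinite dimension, a contradiction.

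\medskip
\emph{Step 2: a representation which does not split.}
Define a representation $\rho$ of $\Gamma$ on $\mathcal Y\times\mathcal Y$ by
\[
  (Y,Y')\rho(\mathsf a)=\bigl(YC,\ Y'C^{F_d}+Y(1)\iota\bigr),\qquad
  (Y,Y')\rho(\mathsf b)=\bigl(YC,\ Y'C^{F_{d-1}}+Y(1)\iota\bigr).
\]
We claim that each non-zero invariant subspace $S$ contains a vector $(0,Y')$ with $Y'\ne0$.

If not, the first projection is injective on $S$. Its image is non-zero and invariant under $C$, so it contains an eigenvector $Y=(\alpha^e)_{e\ge0}$, with $\alpha\ne0$. Let $(Y,Y')\in S$. By injectivity, both $\rho(\mathsf a)$ and $\rho(\mathsf b)$ send this vector to $\alpha(Y,Y')$. That is,
\begin{equation}\label{eq:split}
  Y'(\alpha-C^{F_d})=\alpha\iota=Y'(\alpha-C^{F_{d-1}}).
\end{equation}
As $\iota$ is cyclic, so is $Y'$. Then $Y'C^{F_d}=Y'C^{F_{d-1}}$ implies that $C^{F_{d-2}}=1$. By \eqref{eq:choice} we get $C=1$, so $\alpha=1$, and \eqref{eq:split} gives $\iota=0$. This contradiction proves the claim.

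\medskip
\emph{Step 3: if $m$ is free, then so is $m'=m+d-c$.}
Let $\nu$ be a witness for $m$. Extend $\nu_m$ to a sequence $y\in\mathcal Y$, and set $z=\nu_{m+d}$. For $0\le\ell<F_{m-1}$ let $v_\ell=(yC^\ell,Y'_\ell)$, where $Y'_\ell$ is the element of $\mathcal Y$ whose first $r$ terms are
\[
  z(\phi^d(\ell)),\ \dots,\ z(\phi^d(\ell)+r-1).
\]
These terms are defined, since consecutive elements of $\phi^d(\N)$ differ by more than $r$.

Let $\ell+1<F_{m-1}$. By \eqref{eq:levels}, the sum $\sum_ja_jz(e-j)$ vanishes for $\phi^d(\ell)+r\le e<\phi^d(\ell+1)+r$, except at $e=\phi^d(\ell+1)$, where it equals $y(\ell+1)$. By linearity,
\[
  Y'_{\ell+1}=Y'_\ell\,C^{\phi^d(\ell+1)-\phi^d(\ell)}+y(\ell+1)\,\iota .
\]
With \eqref{eq:Zgaps}, this shows that $v_\ell=v_0\,\rho(\mathsf p_\ell)$ for all $\ell<F_{m-1}$.

For $0\le t<F_{c-1}$ let $\ell_t=\phi^{m-c}(t)$, so that $\ell_t<F_{m-1}$. Apply Lemma~\ref{lem:span} to $\rho\circ\sigma^{m-c}$, which has the same image as $\rho$. It shows that the span of the $v_{\ell_t}$ is invariant under $\rho(\Gamma)$. This span is non-zero, as $y\ne0$. By Step~2 there are scalars $\gamma_t$ such that
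\begin{equation}\label{eq:combination}
  \sum_t\gamma_t\,v_{\ell_t}=(0,Y')\qquad\text{with }Y'\ne0 .
\end{equation}
Define $\nu'(\phi^c(k)+t)=\nu(k)\gamma_t$ for $k\ge0$ and $0\le t<F_{c-1}$, and let $\nu'$ vanish elsewhere. By \eqref{eq:additive},
\[
  \nu'_{m'-d}(e)=\sum_t\gamma_t\,y(\ell_t+e)
  \qquad\text{and}\qquad
  \nu'_{m'}(e)=\sum_t\gamma_t\,z(\phi^d(\ell_t)+e)
\]
on their respective domains; by \eqref{eq:Zgaps}, the arguments of $y$ and $z$ here are less than $F_{m-1}$ and $F_{m+d-1}$ respectively. By \eqref{eq:combination}, the first sequence is zero, so $\nu'_{m'}$ is $A$-recurrent by \eqref{eq:levels}. Again by \eqref{eq:combination}, the first $r$ terms of $\nu'_{m'}$ are those of $Y'$, so it is non-zero. Thus $m'$ is free.

\medskip
Since $d+1$ is free and $d>c$, Step~3 gives infinitely many free integers, and Step~1 completes the proof.
\end{proof}

\section*{Conclusion}

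Two questions remain. If $U$ is not unimodular, Theorem~\ref{thm:converse} characterises $U$-regular series only through systems. In base $k$ and over $\mathbb C$, a characterisation by a single equation is given in \cite{BCCD}. We do not know whether there is one for a numeration such as $1,3,8,22,\dots$, attached to $1+\sqrt3$.

Secondly, Theorem~\ref{thm:Z} asserts the existence of a weakly isolating equation, and a Z-regular series also solves equations of other shapes. We do not have an algorithm which decides whether a solution of an arbitrary Z-Mahler equation is Z-regular. Proposition~\ref{prop:nonregular} requires a large exponent, so it does not settle the case of the equation $(1+x^2)y=\Phi(y)$ raised in \cite{CY}.

\end{document}
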